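\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\fB{\mathfrak B}
\newcommand\bH{\mathbf H}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\la{\lambda}
\newcommand\pair[2]{\langle #1,#2\rangle}
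\newcommand\Gq{\overline G}
\newcommand\Hq{\overline H}
\newcommand\Bq{\overline B}
\newcommand\Pq{\overline P}
\newcommand\Xq{\overline X}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}

\begin{document}

\title{Valuation cones of spherical varieties in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Brion and Knop, the valuation cone of a spherical variety
is a Weyl chamber unless the ground field has characteristic $2$. We
determine exactly which cones occur in the remaining case. They are
described by Dynkin diagrams in which some edges are oriented according
to three local rules, and every such diagram is realized. In particular,
a spherical variety of rank $r$ has at most $\lfloor 3r/2\rfloor$
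spherical roots, and this is sharp for all $r\ge3$. The principal tool is
the action of the Weyl group on double covers of Borel orbits.
\end{abstract}

\subjclass[2020]{14M27, 14L30, 14G17}
\keywords{Spherical varieties, valuation cone, little Weyl group,
characteristic two}

\maketitle

\section{Introduction}

A normal variety $X$ with an action of a connected reductive group $G$ is
called spherical when a Borel subgroup has a dense orbit in it. In every
characteristic, its equivariant embeddings are governed by the cone
$\cV(X)$ of invariant valuations \cite{Kn91}. Brion \cite{Br90} showed in
characteristic $0$ that this cone is a chamber of a finite reflection
group $W_X$, and Knop \cite{Kn14b} extended this to all characteristics
other than $2$. Equivalently, the set $\Sigma(X)$ of spherical roots,
which are the normals to the facets of $\cV(X)$, is a base of a root
system $R_X$.

In characteristic $2$ this is false. Schalke found that the cone of
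$\SL(3)/\SO(3)$ consists of two chambers, and that the spherical roots of
$\SL(4)/\SO(4)$ are linearly dependent (see \cite{Kn14b,Kn14a}). Knop
proved that $W_X$ is still finite, so that $\cV(X)$ is a union of
chambers, and he listed the pairs of spherical roots which can form an
acute angle. To our knowledge, it has remained open which unions of
chambers occur.

The present paper answers this question. Theorem~\ref{thm:structure}
states that $\Sigma(X)$ arises from a base of $R_X$ by orienting certain
edges $\om\to\ga$ of its Dynkin diagram and replacing each $\ga$ by the
roots $s_\om\ga$. The orientations obey three local rules. Conversely,
Theorem~\ref{thm:existence} realizes every orientation which obeys these
rules, for every root system. Together with the theorems of Brion and
Knop, this gives the complete list of valuation cones in all
characteristics. We do not classify the varieties having a given cone.

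The proof of Theorem~\ref{thm:structure} starts from the tables in
\cite{Kn14b} and uses an action of the Weyl group of $G$ on the double
covers of Borel orbits. That action is due to Knop \cite{Kn95}, and
Sanderson \cite{Sa} has made it explicit for quadratic forms. We connect
it with the walls of $\cV(X)$. In characteristic $0$, a related link
between orbits of maximal rank and the boundary of $X$ was studied by
Brion \cite{Br01}. It turns out that every acute angle comes from a double
cover of the open orbit which ramifies along a color. The braid relations
then restrict the position of such covers.

For Theorem~\ref{thm:existence} we reduce suitable conjugates of split
symmetric subgroups modulo $2$, and extend the result by unipotent groups.
Reduction modulo $p$ has been applied to spherical subgroups before by
Brundan \cite{Bru} and by Knop and R\"ohrle \cite{KR}.

\medskip\noindent\textbf{Notation:}
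The ground field $k$ is algebraically closed of characteristic $2$, and
subgroups are reduced. We fix a Borel subgroup $B=TU$ of $G$ and write
$\Phi\supset\Phi^+\supset S$ for the roots, positive roots and simple
roots, and $W$ for the Weyl group. We choose a $W$-invariant scalar
product. The root subgroups are $U_\rho=\{u_\rho(a)\}$, and $P_\al$ is the
minimal parabolic of $\al\in S$. The support of $\si\in\QQ S$ is $|\si|$.

The cone $\cV(X)$ depends only on the open $G$-orbit, and it does not
change if the stabilizer is replaced by its reduced identity component. We
therefore take $X=G/H$, with base point in the open $B$-orbit $X^\circ$,
and put $H_\al=H\cap P_\al$. As in \cite{Kn14b}, $\Xi_\QQ(X)$ is the
rational span of the weights of $B$-semiinvariant rational functions,
$\rk X$ is its dimension, and
\[
\cV(X)=\{v\in\Hom(\Xi_\QQ(X),\QQ)\mid v(\si)\le0\text{ for all }
\si\in\Sigma\},\qquad\Sigma=\Sigma(X)\subset\QQ_{\ge0}S .
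\]
Two spherical roots are \emph{neighbors} if they span a two-dimensional
face of $\QQ_{\ge0}\Sigma$. The stabilizer of $X^\circ$ is a parabolic
subgroup with unipotent radical $P_u$. Its Levi subgroup has simple roots
$S^{(p)}$ and root system $\Phi^{(p)}$, and these are orthogonal to
$\Xi_\QQ(X)$.

\section{Classification of valuation cones}\label{sec:statement}

We begin with the results of \cite{Kn14b} on which we build. By
\cite[Thm.~4.3]{Kn14b}, the reflections $s_\si$, $\si\in\Sigma$, generate
a finite group $W_X$, and $R_X=W_X\Sigma$ is a reduced root system.

Call a simple root \emph{black} if it lies in $S^{(p)}$, and \emph{white}
otherwise. Every $\si\in\Sigma$ appears, with its black vertices, in the
table \cite[\S7]{Kn14b}. We need the following features of this table in
characteristic $2$. For the second half of (T1) and for (T4) see the proof
of \cite[Lemma~4.1]{Kn14b}.
\begin{enumerate}[label=(T\arabic*)]
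\item $|\si|$ has at most two white vertices. If it is disconnected, it
consists of two white vertices whose coroots are positively proportional
on $\Xi_\QQ(X)$.
\item If $|\si|=\{\al\}$ then $\si=\al$. If $|\si|$ consists of two
adjacent white vertices $\al,\be$, then $\si$ is $s_\al\be$ or $s_\be\al$.
In type $\mathsf G_2$ it is $\al_1+\al_2$.
\item If $|\si|$ contains a black vertex, then each of its white vertices
is adjacent to a black one or orthogonal to $\si$.
\item If $\si\notin\Phi$, then $\si=a\rho+a'\rho'$ with orthogonal roots
$\rho,\rho'$ and $a,a'>0$, where
$\si^\vee=\rho^\vee/a=\rho'^\vee/a'$ on $\Xi_\QQ(X)$.
\end{enumerate}
A simple root which lies in $\Xi_\QQ(X)$ is white and has no black
neighbor. By (T1), any spherical root involving it has connected support.

Finally, by \cite[Thm.~4.5, Lemma~5.3]{Kn14b}, two distinct spherical
roots with positive scalar product are neighbors, and they form one of the
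following \emph{acute pairs} $(\om,\tau)$.
\begin{equation}\label{eq:acute}
\begin{array}{llll}
|\tau|&\om&\tau&\ga=s_\om\tau\\ \hline
\mathsf A_2&\al_1&\al_1+\al_2&\al_2\\
\mathsf B_n,\ n\ge2&\al_2+\dots+\al_n&\al_1+2\om&\al_1\\
\mathsf C_n,\ n\ge2&2\al_2+\dots+2\al_{n-1}+\al_n&\al_1+\om&\al_1\\
\mathsf G_2&\al_2&\al_1+\al_2&\al_1
\end{array}
\end{equation}
In each case $\om$ and $\tau$ are roots of $G$, the support of $\om$ has
exactly one white vertex, and $\ga$ is a simple root lying in
$\Xi_\QQ(X)$.

\begin{definition}
Let $\Delta$ be a base of a reduced root system. A \emph{marking} of
$\Delta$ is a set $E$ of ordered pairs $\om\to\ga$ of adjacent vertices of
its Dynkin diagram, subject to the rules below. We call $\om$ a
\emph{tail} and $\ga$ a \emph{head}.
\begin{enumerate}[label=(M\arabic*)]
\item No two tails are adjacent. In particular, no tail is a head.
\item If a tail $\om$ is joined to $\delta$ by a simple edge, then
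$\om\to\delta$ belongs to $E$.
\item A tail in a component of type $\mathsf G_2$ is long.
\end{enumerate}
Let $\Omega$ be the set of tails and $\Gamma$ the set of heads. We put
\[
\Sigma(\Delta,E)=(\Delta\setminus\Gamma)\cup\{s_\om\ga\mid(\om\to\ga)\in E\}.
\]
\end{definition}

There is no condition on a double edge at a tail: it may be marked or
not, whichever of its ends is long. Our two main results are:

\begin{theorem}\label{thm:structure}
Let $X$ be a spherical variety in characteristic $2$. Then $R_X$ has a
unique base $\Delta\subset\QQ_{\ge0}S$, and $\Sigma(X)=\Sigma(\Delta,E)$
for a unique marking $E$ of $\Delta$. All tails are roots of $G$, and all
heads are simple roots of $G$.
\end{theorem}

\begin{theorem}\label{thm:existence}
Let $G$ be semisimple and simply connected, and let $E$ be any marking of
$S$. Then $G$ has a spherical subgroup $H$ with
$\Sigma(G/H)=\Sigma(S,E)$.
\end{theorem}

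They are proved in Sections \ref{sec:proof} and \ref{sec:existence},
respectively.

\begin{examples}
1. Up to symmetry, $\mathsf A_3$ has three non-empty markings:
\[
\begin{array}{ll}
\al_1\to\al_2&\{\al_1,\ \al_1+\al_2,\ \al_3\}\\
\al_1\leftarrow\al_2\to\al_3&\{\al_1+\al_2,\ \al_2,\ \al_2+\al_3\}\\
\al_1\to\al_2\leftarrow\al_3&\{\al_1,\ \al_1+\al_2,\ \al_2+\al_3,\ \al_3\}.
\end{array}
\]
The sets $\{\al_1,\al_1+\al_2,\al_2+\al_3\}$ and
$\{\al_1+\al_2,\al_2,\al_3\}$ are compatible with \eqref{eq:acute}, but
neither is the set of spherical roots of an $\SL(4)$-variety.

2. In $\mathsf A_{2m-1}$ take the odd vertices as tails. The cone is given
by $x_{2i-1}\le x_{2i}$ and $x_i\le x_{i+2}$. Its chambers correspond to
standard tableaux of shape $2\times m$, so they are counted by the $m$-th
Catalan number. The same number counts the Borel orbits of maximal rank on
quadratic forms in $2m$ variables \cite{Sa}.
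\end{examples}

\begin{corollary}
Let $X$ be a spherical variety of rank $r$ with marking $E$.
\begin{enumerate}
\item $\cV(X)$ is a chamber of $W_X$ if and only if $E=\varnothing$. This
is the case whenever the stabilizer in $B$ of a point of $X^\circ$ has an
odd number of components.
\item $\Sigma(X)$ is linearly independent if and only if no two elements
of $E$ have the same head.
\item $\#\Sigma(X)\le\lfloor 3r/2\rfloor$, and equality occurs for every
$r\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
An element of $E$ yields an acute pair. By Lemma~\ref{lem:acute} below, an
acute pair yields a character of order $2$ of the component group. This
proves \textit{a)}.

Let $d_\ga$ be the number of elements of $E$ with head $\ga$. Then
$\#\Sigma=\#\Delta+\sum_{\ga\in\Gamma}(d_\ga-1)$, and $\Sigma$ and
$\Delta$ have the same span. This proves \textit{b)}.

For \textit{c)} consider one component of $\Delta$, with $n$ vertices. Let
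$\Gamma_2$ be its set of heads with $d_\ga\ge2$, and assume that
$x=\sum_{\Gamma_2}(d_\ga-1)$ is positive. The marked edges ending in
$\Gamma_2$ form a forest on $\Omega\cup\Gamma_2$, so $x\le\#\Omega-1$.
There is at most one branch vertex, so $x\le\#\Gamma_2+1$. Hence $2x\le n$.
For $r=2m\ge4$, equality holds in $\mathsf D_{2m}$ with tails
$\al_1,\al_3,\dots,\al_{2m-1},\al_{2m}$. For odd $r\ge5$ add a factor
$\mathsf A_1$, and for $r=3$ see the first example.
\end{proof}

\section{Double covers of Borel orbits}

We recall some facts from \cite[\S\S2,3]{Kn95}. Every $B$-orbit $Y=By$ has
a space of weights $\Xi_\QQ(Y)$, whose dimension $\rk Y$ is at most
$\rk X$. For $\al\in S$ let $J$ be the stabilizer of $y$ in $P_\al$. The
$B$-orbits in $P_\al Y$ correspond to the $J$-orbits in
$B\backslash P_\al\cong\mathbf P^1$. The pair $(Y,\al)$ has type (G), (T)
or (N) if the image of $J$ in $\PGL(2)$ is the whole group, a maximal
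torus, or the normalizer of a maximal torus. Otherwise this image lies
between a Borel subgroup and its unipotent radical, and the type is (U).
The \emph{type of $\al$} is that of $(X^\circ,\al)$.

In type (U) there are two orbits in $P_\al Y$. Their dimensions differ by
one, and $s_\al$ exchanges their spaces of weights. In types (T) and (N),
$\al$ lies in the space of weights of the open orbit, and the other orbits
have smaller rank. In type (N) we write $\epsilon$ for the character of
$J$ given by its action on the two fixed points of the torus. It is
non-trivial on the stabilizer in $B$ of a point of the open orbit.

Put $\Psi(Y)=\Hom(\pi_0(B_y),\{\pm1\})$. This is the group of equivariant
double covers of $Y$. Let $\fB$ be the set of pairs $(Y,\psi)$ with
$\rk Y=\rk X$ and $\psi\in\Psi(Y)$. The following action goes back to
\cite{Kn95}. We include a proof of the version we need.

\begin{proposition}\label{prop:action}
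There is an action of $W$ on $\fB$ in which $s_\al$ acts as follows.
\begin{enumerate}
\item In types \textup{(G)} and \textup{(T)} it fixes $(Y,\psi)$.
\item In type \textup{(N)} it maps $(Y,\psi)$ to $(Y,\psi\epsilon)$.
\item In type \textup{(U)} let $Y$ be the open and $Y'$ the closed orbit
in $P_\al Y$. Restriction from $J$ defines an injective homomorphism
$j:\Psi(Y')\to\Psi(Y)$, whose image consists of the characters trivial on
$J^0\cap B$. Then $s_\al$ exchanges $(Y',\psi')$ and $(Y,j\psi')$, and it
fixes $(Y,\psi)$ if $\psi$ is not in the image of $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Grothendieck group of $B$-equivariant constructible
$\overline\QQ_\ell$-sheaves on $X$, where $\ell\ne2$. It has a basis
consisting of the irreducible equivariant local systems on orbits,
extended by zero. Let $T_\al$ be convolution with the constant sheaf on
$Bs_\al B$. These operators satisfy the braid relations, because
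$BvB\times^BBwB\cong BvwB$ when lengths add. We have $1+T_\al=q^*q_!$ for
the $\mathbf P^1$-bundle $q:[B\backslash X]\to[P_\al\backslash X]$. From
$q_!q^*=2$ we get $T_\al^2=1$. So $W$ acts, and it suffices to show that
$T_\al$ permutes the classes $[Y,\psi]$, up to sign, in the stated way.

Let $O\subseteq\mathbf P^1$ be the $J$-orbit belonging to $Y$. It is a
point (in type (U) only), or $\mathbf P^1$, $\mathbf A^1$ or
$\mathbf G_m$. The class $q_![Y,\psi]$ is the virtual representation
$\sum(-1)^iH^i_c(O,\psi)$ of $\pi_0(J)$.

Suppose that $\psi$ is non-trivial on $J^0\cap B$. Then it defines an
\'etale double cover of $O$ which is homogeneous under $J^0$. Neither
$\mathbf P^1$ nor, in characteristic $2$, $\mathbf G_m$ has such a cover.
So $O$ and its cover are affine lines and the type is (U). Then
$H^*_c(O,\psi)=0$, and $T_\al[Y,\psi]=-[Y,\psi]$.

Otherwise $\psi$ extends uniquely to $\pi_0(J)$, as $O$ is connected. Then
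$q_![Y,\psi]$ equals $2\psi$, $\psi$, $0$, $\psi-\psi\epsilon$ in types
(G), (U), (T), (N), respectively. Now apply $q^*$. In type (N) the terms
on the closed orbit cancel, because $\epsilon$ is trivial there.
\end{proof}

We write $\Psi=\Psi(X^\circ)$, $e_\psi=(X^\circ,\psi)$ and $e=e_1$. The
Weyl group of $\Phi^{(p)}$ fixes every $e_\psi$. If $\ga\in S$ has type
(U), then
\begin{equation}\label{eq:ram}
s_\ga e_\psi=e_\psi\quad\Longleftrightarrow\quad
\psi\text{ is non-trivial on }H_\ga^0\cap B .
\end{equation}
In that case we say that $\psi$ \emph{ramifies at $\ga$}. Otherwise
$s_\ga e_\psi$ lies over an orbit of codimension one.

\section{The walls of the valuation cone}

In this section $\rk X\ge2$. For a rational cocharacter $\la$ of $T$ let
$\la^r$ be its restriction to $\Xi_\QQ(X)$, and put
\[
\cD=\{\la\mid-\la^r\in\cV(X)\}=\{\la\mid\pair\si\la\ge0\text{ for all }
\si\in\Sigma\}.
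\]
From now on, a chamber is an open chamber of $W$ in the space of rational
cocharacters. It is \emph{admissible} if it meets the interior of $\cD$.
The dominant chamber $C_+$ is admissible. Define $w_C\in W$ by $w_CC=C_+$.
An admissible chamber $C$ \emph{borders on} $\si\in\Sigma\cap\Phi$ if
$\overline C\cap\cD\cap\si^\perp$ has codimension one. Every
$\si\in\Sigma\cap\Phi$ has such a chamber.

\begin{lemma}\label{lem:walls}
Let $C$ be admissible. Then $w_Ce=(Y_C,1)$ for some orbit $Y_C$. Let
$\rho\in\Phi^+$ be positive on $C$ and define a wall of $C$, and put
$\al=w_C\rho\in S$.
\begin{enumerate}
\item Assume that this wall meets the interior of $\cD$. If
$\rho\in\Phi^{(p)}$, then $s_\al$ fixes all pairs $(Y_C,\psi)$. Otherwise
$(Y_C,\al)$ has type \textup{(U)}, with open orbit $Y_C$ and closed orbit
$Y_{s_\rho C}$.
\item If $\rho\in\Sigma$ and $C$ borders on $\rho$, then $(Y_C,\al)$ has
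type \textup{(T)} or \textup{(N)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a segment $I\subset\cD$ in general position which starts in $C_+$.
It ends in $C$ for the first assertion, just behind the wall for
\textit{a)}, and at a general point $\la_0$ of the wall for \textit{b)}.
Since $\rk X\ge2$, we have $0\notin I^r$. So there is a pointed rational
polyhedral cone $\cC\subseteq\cV(X)$ which is a neighborhood of $-I^r$ in
$\cV(X)$. Take a complete toroidal embedding of $X$ whose fan contains
$\cC$. Let $Z$ be the closed orbit belonging to $\cC$, and let $z\in Z$ be
the fixed point of the Borel subgroup opposite to $B$.

We use the local structure theorem \cite[1.2]{Kn93}, in the form given in
\cite[\S4]{Kn14a}. It provides an affine toric $T$-variety $A$ with cone
$\cC$ and fixed point $0$, and a finite $P_uT$-equivariant morphism
\[
\phi:P_u\times A\longrightarrow X_0,\qquad\phi(1,0)=z,
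\]
onto an open neighborhood $X_0$ of $z$. The preimage of the $G$-orbit
belonging to a face of $\cC$ is the product of $P_u$ with the $T$-orbit
belonging to that face. In particular,
\begin{equation}\label{eq:dim}
\dim X=\rk X+\dim P_u .
\end{equation}
Fix $x_1=\phi(1,a_1)$ with $a_1$ in the open orbit of $A$.

Let $\la\in I$ lie in a chamber $C'$, and put $B'=w_{C'}^{-1}Bw_{C'}$.
After scaling, $\la$ is integral. The set of $x\in X$ with
$\lim_{t\to0}\la(t)x=z$ is $B'$-stable and contained in $X_0$. Since
$\phi$ is finite and $(1,0)$ is the only fixed point of $\la$ in
$P_u\times A$, this set equals $(P_u\cap B')Tx_1$. So it is the orbit
$B'x_1$, and it lies in $X^\circ$. The $B$-semiinvariants of $X$ restrict
to units on it, and units on an orbit of a connected group are
semiinvariant. Hence $Y_{C'}:=Bw_{C'}x_1$ has maximal rank, and
\[
\dim Y_{C'}=\rk X+\#\{\rho'\in\Phi^+\setminus\Phi^{(p)}\mid
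\rho'>0\text{ on }C'\}.
\]
In particular $Y_{C_+}=X^\circ$.

Suppose that $I$ passes from $C'$ to $s_{\rho'}C'$. Then $\rho'$, taken in
$\Phi^+$, is positive on $C'$. With $\al'=w_{C'}\rho'$ we have
$Y_{s_{\rho'}C'}\subseteq P_{\al'}Y_{C'}$, and both orbits have maximal
rank. If $\rho'\notin\Phi^{(p)}$ the dimension drops, so the type is (U),
and $s_{\al'}(Y_{C'},1)=(Y_{s_{\rho'}C'},1)$. If $\rho'\in\Phi^{(p)}$, the
two orbits have the same dimension and hence coincide, while
$s_{\rho'}e=e$. By induction along $I$ we obtain $w_{C'}e=(Y_{C'},1)$. In
the case $\rho'\in\Phi^{(p)}$ we see that $s_{\al'}$ fixes $(Y_{C'},1)$,
so the type is (G) or (T). This proves the first assertion and
\textit{a)}.

For \textit{b)} put $T'=(\ker\rho)^0$ and $M=C_G(T')$. Then $M$ is the
centralizer of $\la_0$ and a Levi subgroup of $w_C^{-1}P_\al w_C$. The
limit $y_0=\lim_{t\to0}\la_0(t)x_1$ lies in the $G$-orbit $O$ belonging to
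the facet $\cC\cap\rho^\perp$. It is fixed by $T'$, and
$z\in\overline{Ty_0}$. As this facet lies in the boundary of $\cV(X)$, we
have $\overline O=O\cup Z$. Moreover, $My_0$ is closed in $O$, because $M$
acts transitively on the components of $O^{T'}$ \cite{Ri}. It is not
complete, since $z$ lies in its closure.

The stabilizer of $x_1$ in $w_C^{-1}P_\al w_C$ projects into $M_{y_0}$.
Suppose the type were (G) or (U). Then $M_{y_0}$ would contain a maximal
unipotent subgroup of $M$, so that some $y\in My_0$ is fixed by $U_\rho$.
The point $y_\infty=\lim_{t\to0}\rho^\vee(t)y$ is fixed by the Borel
subgroup $TU_\rho$ of $M$. So it is not in $My_0$, hence not in $O$.
Therefore $y_\infty=wz$ for some $w\in W$.

Now $w^{-1}\rho^\vee$ contracts $w^{-1}y$ to $z$. Thus
$w^{-1}y=\phi(u,a)$, where $a$ lies in the one-dimensional orbit of $A$
belonging to our facet. The torus $w^{-1}T'w$ fixes $w^{-1}y$, hence fixes
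$a$, and this gives $w^{-1}\rho=\pm\rho$. Since $a$ is contracted to $0$,
we have $\pair\rho{w^{-1}\rho^\vee}>0$. So $w^{-1}\rho=\rho$, and $U_\rho$
fixes $z$. But $U_\rho\subseteq P_u$ because $\rho\in\Xi_\QQ(X)$, and this
contradicts the finiteness of $\phi$.
\end{proof}

Applied to $C_+$, the lemma recovers the known fact that a white simple
root has type (T) or (N) if it belongs to $\Sigma$, and type (U)
otherwise.

For admissible $C$ let $\Psi_C$ be the set of $\psi\in\Psi$ such that
$w_Ce_\psi$ lies over $Y_C$.

\begin{lemma}\label{lem:covers}
Let $C$ and $C'$ be admissible.
\begin{enumerate}
\item $\Psi_C$ is a subgroup of $\Psi$, and $w_C$ induces an isomorphism
$\Psi_C\cong\Psi(Y_C)$. If all positive roots which are negative on $C'$
are negative on $C$, then $\Psi_C\subseteq\Psi_{C'}$.
\item If $\psi\in\Psi_C$ and $\rho\in\Phi^+\setminus\Phi^{(p)}$ is
negative on $C$, then $s_\rho e_\psi\ne e_\psi$.
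\item For $\si\in\Sigma\cap\Phi$ there is $\psi_\si\in\Psi$ with the
following property. Whenever $C$ borders on $\si$, we have
$\psi_\si\in\Psi_C$ and
\[
s_\si e_\psi=e_{\psi\psi_\si}\quad\text{for all }\psi\in\Psi_C .
\]
Moreover, $\psi_\si\ne1$ if and only if $(Y_C,w_C\si)$ has type
\textup{(N)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypothesis in \textit{a)}, a general segment from $C$ to $C'$
inside $\cD$ crosses each root hyperplane it meets from the negative to
the positive side. By Lemma~\ref{lem:walls}, each crossing acts on the
pairs over the current orbit either trivially or through an injective
homomorphism $j$. So $w_{C'}w_C^{-1}$ induces an injective homomorphism
$\Psi(Y_C)\to\Psi(Y_{C'})$. Applying this also with $C_+$ in place of $C'$
gives \textit{a)}.

For \textit{b)}, a general segment from $C$ to $C_+$ crosses $\rho^\perp$
between two chambers $s_\rho C''$ and $C''$. By \textit{a)}, the pairs
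$w_{C''}s_\rho e_\psi$ and $w_{C''}e_\psi$ lie over the orbits
$Y_{s_\rho C''}$ and $Y_{C''}$, which are distinct.

For \textit{c)}, Lemma~\ref{lem:walls} and Proposition~\ref{prop:action}
give the formula with some $\psi_\si\in\Psi_C$. This character is
determined by $s_\si e=e_{\psi_\si}$, so it does not depend on $C$.
\end{proof}

We shall use the following observation twice. Let
$\si,\si'\in\Sigma\cap\Phi$ be neighbors with $(\si,\si')<0$ which do not
lie in a factor of type $\mathsf G_2$. The roots vanishing at a general
point $\la_0$ of $\cD\cap\si^\perp\cap\si'^\perp$ form a system of type
$\mathsf A_2$ or $\mathsf B_2$, and $\si,\si'$ is a base of it. Hence
\begin{equation}\label{eq:corner}
\text{there is a chamber $C$ with $\la_0\in\overline C$ which borders on
both $\si$ and $\si'$.}
\end{equation}

\section{Two obstructions in semisimple rank two}

For adjacent $\al,\be\in S$ let $P$ be the parabolic generated by $P_\al$
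and $P_\be$, and let $\Gq$ be its adjoint semisimple quotient. For
$y\in X$ let $\Hq\subseteq\Gq$ be the image of $P_y$. The $B$-orbits in
$Py$ correspond to the $\Bq$-orbits in $\Xq=\Gq/\Hq$, and the types with
respect to $\al$ and $\be$ are the same. A connected reductive subgroup of
dimension $4$ in a group of type $\mathsf B_2$ has a central torus, so it
is a Levi subgroup.

\begin{lemma}\label{lem:NN}
Let $\al,\be$ be joined by a simple or double edge, and let $Y=By$ have
maximal rank. Then $(Y,\al)$ and $(Y,\be)$ are not both of type
\textup{(N)}.
\end{lemma}

\begin{proof}
Suppose they are. Then $Y$ is open in $P_\al Y$ and in $P_\be Y$, so it
corresponds to the open orbit of $\Xq$. Thus $\rk\Xq=2$, and
$\dim\Hq=\dim\overline U$ by \eqref{eq:dim}. If $\Hq$ were contained in a
proper parabolic, then for one of the two simple roots the group in
$\PGL(2)$ would lie in a Borel subgroup. This is incompatible with type
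(N). So $\Hq$ lies in no proper parabolic, and $\Hq^0$ is reductive by
\cite{BT}.

In type $\mathsf A_2$ the group $\Hq^0$ has dimension $3$, so it is of
type $\mathsf A_1$. By Clifford's theorem its preimage in $\SL(3)$ is
irreducible on $k^3$. But in characteristic $2$ the dimension of a simple
$\SL(2)$-module is a power of $2$.

In type $\mathsf B_2$ the group $\Hq^0$ is a Levi subgroup. Using the
special isogeny, we may assume that it is $\GL(2)\subset\Sp(4)$. Its
normalizer preserves a quadratic form whose polar form is the symplectic
form. On a general Lagrangian plane this quadratic form is the square of a
non-zero linear form. So the stabilizer of the plane fixes a line in it,
and the short simple root is not of type (N).
\end{proof}

\begin{lemma}\label{lem:unramified}
Let $\ga,\be\in S$ be joined by a double edge, and assume that
$\be,s_\ga\be\in\Sigma$. Then $\ga$ has type \textup{(U)}, and no
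$\psi\in\Psi$ ramifies at $\ga$.
\end{lemma}

\begin{proof}
The spherical roots supported in $\{\ga,\be\}$ span a two-dimensional
face, so they are just $\be$ and $s_\ga\be$. Hence $\ga$ has type (U).
Near a general point of $\overline C_+\cap\ga^\perp\cap\be^\perp$ all
other spherical roots are positive. So $C=s_\ga C_+$ borders on
$s_\ga\be$, and both $(X^\circ,\be)$ and $(Y_C,\be)$ have type (T) or (N).

Form $P$, $\Gq$ and $\Hq$ with the base point of $X$. The types just found
show that $\be,s_\ga\be\in\Xi_\QQ(\Xq)$. So $\dim\Hq=4$, and $\Hq\cap\Bq$
is finite. By Lemma~\ref{lem:walls}, applied to $\Xq$, they also show that
$\Sigma(\Xq)=\{\be,s_\ga\be\}$. The variety $\Gq/\Hq^0$ has the same cone,
and $\ga$ is still of type (U) for it. We claim that $\Hq^0$ is reductive.

Suppose that $\Hq^0$ is solvable. We argue as in \cite[\S3]{KP}. We may
assume that $\Hq^0$ lies in the opposite Borel subgroup $\Bq^-$. Since
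$\ga$ has type (U), a general $\Bq^-$-conjugate of $\Hq^0$ contains
$U_{-\ga}$. So $\Hq^0$ contains the normal subgroup of $\Bq^-$ generated
by $U_{-\ga}$. By the commutator formula, this is the unipotent radical of
the parabolic opposite to $\Pq_\be$. Then $\Gq/\Hq^0$ is parabolically
induced, and $\be$ is its only spherical root by \cite[Lemma~2.1]{Kn14b}.
This is a contradiction.

Suppose that $\Hq^0$ has no non-trivial character. Then $\Gq/\Hq^0$ has
two colors, and their valuations are positive multiples of $\ga^\vee$ and
$\be^\vee$ \cite[Props.~2.1, 2.3]{Kn14a}. A regular dominant weight is
positive on both. It is non-positive on the valuation cone, since it lies
in the cone spanned by $\be$ and $s_\ga\be$. By \cite[Thm.~6.7]{Kn91}, the
existence of such a weight means that $\Gq/\Hq^0$ is affine. So $\Hq^0$ is
reductive. In the remaining case $\Hq^0$ is non-solvable of dimension $4$
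and has a non-trivial character, so it is again reductive. This proves the
claim.

Thus $\Hq^0=Q\cap Q'$ for two opposite maximal parabolics. They are not
conjugate to $\Pq_\be$, since otherwise $\ga$ would move two colors,
pulled back from $\Gq/Q$ and $\Gq/Q'$. As $\Bq Q$ is open, $Q$ is opposite
to $\Pq_\ga$. So the kernel of $\Hq^0\cap\Pq_\ga\to\PGL(2)$ consists of
semisimple elements.

Now let $h\in H_\ga^0\cap B$. The image of $H_\ga^0$ in $\PGL(2)$ is
one-dimensional and unipotent, and it moves the base point of
$\mathbf P^1$. So $h$ maps to $1$ there. Hence the image of $h$ in the
finite group $\Hq\cap\Bq$ is semisimple, so it has odd order. Let
$N\subseteq B$ be the kernel of $H\cap P\to\Hq$. The connected group
$(H\cap P)^0/N^0$ is isogenous to $\Hq^0$, hence reductive. So the kernel
of this isogeny is central and has odd order. It follows that an odd power
of $h$ lies in $N^0$, and $\psi(h)=1$ for all $\psi\in\Psi$.
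\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

If there is no acute pair, then $\Sigma$ is a base of $R_X$ and we take
$E=\varnothing$. So we may assume that $\rk X\ge2$. As $(\om,\tau)$ runs
through the acute pairs \eqref{eq:acute}, let $\Omega$ be the set of all
$\om$, let $\Sigma_1$ be the set of all $\tau$, and let $\Gamma$ be the
set of all $\ga=s_\om\tau$. Let $E$ be the set of the pairs $\om\to\ga$.
Since $\tau$ is extremal in $\QQ_{\ge0}\Sigma$, we have $\ga\notin\Sigma$.
So $\ga$ has type (U).

\begin{lemma}\label{lem:acute}
For every acute pair we have $\psi_\tau=1$ and $\psi_\om\ne1$, and
$\psi_\om$ ramifies at $\ga$. In particular,
$\Omega\cap\Sigma_1=\varnothing$.
\end{lemma}

\begin{proof}
The positive roots vanishing at a general point of
$\cD\cap\om^\perp\cap\tau^\perp$ have the base $\om,\ga$. Among the
chambers around this point, let $C'$ be the one on which $\om$ and $\ga$
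are positive, and let $C$ be the one bordering on $\tau$. Then $C'$
borders on $\om$, and $\psi_\tau\in\Psi_C\subseteq\Psi_{C'}$. Therefore
\[
s_\ga e_{\psi_\om}=s_\ga s_\om e=s_\om s_\tau e=s_\om e_{\psi_\tau}
=e_{\psi_\om\psi_\tau}.
\]
As $\ga$ has type (U), this pair can lie over $X^\circ$ only if it equals
$e_{\psi_\om}$. So $\psi_\tau=1$ and $\psi_\om$ ramifies at $\ga$. In
particular $\psi_\om\ne1$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $\om\in\Omega$, and let $\si$ be a neighbor of $\om$ with
$(\om,\si)<0$. Then $\si\notin\Omega$, and the angle between $\om$ and
$\si$ is not $2\pi/3$.
\end{lemma}

\begin{proof}
If $\om$ lies in a factor of type $\mathsf G_2$, then $\om$ and $\tau$ are
the only spherical roots whose support meets this factor, and there is no
such $\si$. Assume that this is not the case and that the assertion fails.

Then $\si$ is a root. This is clear if $\si\in\Omega$. If $\si$ were as in
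(T4), we would have
\[
\pair\si{\om^\vee}\pair\om{\si^\vee}=
\pair\rho{\om^\vee}\pair\om{\rho^\vee}+
\pair{\rho'}{\om^\vee}\pair\om{\rho'^\vee}\ge2,
\]
because neither summand vanishes. This excludes the angle $2\pi/3$.

Take $C$ as in \eqref{eq:corner}. If $\si\in\Omega$ then $\psi_\si\ne1$.
If the angle is $2\pi/3$, then Lemma~\ref{lem:covers} gives
\[
e_{\psi_\si}=s_\om s_\si s_\om e=s_\si s_\om s_\si e=e_{\psi_\om},
\]
so again $\psi_\si\ne1$. Thus $Y_C$ has type (N) for both of the adjacent
simple roots $w_C\om$ and $w_C\si$. This contradicts Lemma~\ref{lem:NN}.
\end{proof}

\begin{lemma}\label{lem:obtuse}
If $\ga\in\Gamma$ and $\si\in\Sigma\setminus\Sigma_1$, then
$(\ga,\si)\le0$.
\end{lemma}

\begin{proof}
Let $\ga=s_\om\tau$, and suppose that $(\ga,\si)>0$. Then $\ga\in|\si|$.
Since $\ga\in\Xi_\QQ(X)\setminus\Sigma$, properties (T1)--(T3) show that
$|\si|$ consists of $\ga$ and an adjacent white vertex $\be$. They are not
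of type $\mathsf G_2$, for then $\si=\tau$. So $\si=s_\ga\be$ and
$\be\in\Xi_\QQ(X)$.

If $\ga$ and $\be$ are joined by a simple edge, then $s_\be\ga=\si$. If
the edge is double, then $s_\be\ga\notin\Sigma$, as it would form with
$\si$ an acute pair not listed in \eqref{eq:acute}. In both cases
$\om\ne\be$. As $\be$ has no black neighbor, we even have
$\be\notin|\om|$. A Dynkin diagram has no cycles, so $\ga$ is the only
neighbor of $\be$ in $|\tau|$. Hence $(\om,\si)<0$.

We claim that $\om$ and $\si$ are not neighbors. Otherwise take $\la_0$
and $C$ as in \eqref{eq:corner}, and put $\psi=\psi_\om\psi_\si\in\Psi_C$.
Then $s_\si$ exchanges $e_{\psi_\om}$ and $e_\psi$, while $s_\ga$ fixes
$e_{\psi_\om}$. So $e_\psi$ is fixed by $s_\si s_\ga s_\si=s_\rho$, where
$\rho=-s_\si\ga$. This root equals $\be$ or $s_\be\ga$, so it lies in
$\Phi^+\setminus\Phi^{(p)}$. But
\[
\pair\rho{\la_0}=-\pair\ga{\la_0}=-\pair\tau{\la_0}<0,
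\]
which contradicts Lemma~\ref{lem:covers}\,\textit{b)}. The claim follows.

The spherical roots supported in $|\tau|\cup\{\be\}$ span a face of
$\QQ_{\ge0}\Sigma$. As $\om,\tau,\si$ are linearly independent, the claim
shows that there is a fourth such root $\eta$. The spherical roots
supported in $|\tau|$ are orthogonal to the black vertices, so they lie in
a plane and are just $\om$ and $\tau$. Hence $\be\in|\eta|$, and $|\eta|$
is connected. Since the vertex of $|\om|$ next to $\ga$ is white, (T1)
gives $|\eta|\subseteq\{\ga,\be\}$. By (T2) and the above, $\eta=\be$.

If the edge between $\ga$ and $\be$ is simple, then $(\be,\si)$ is an
acute pair, contrary to $\si\notin\Sigma_1$. If it is double, then
Lemmas \ref{lem:unramified} and \ref{lem:acute} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Put $\Delta=(\Sigma\setminus\Sigma_1)\cup\Gamma$. This set lies in
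$R_X\cap\QQ_{\ge0}S$. Distinct elements of it have non-positive scalar
product, by \eqref{eq:acute}, by Lemma~\ref{lem:obtuse}, and because
$\Gamma\subseteq S$. So $\Delta$ is a base of a root system. It contains
$\Omega$, and therefore its reflections generate $W_X$ and
$W_X\Delta=R_X$. Thus $\Delta$ is the base of $R_X$ with positive roots
$R_X\cap\QQ_{\ge0}S$, and
\[
\Sigma=(\Delta\setminus\Gamma)\cup\{s_\om\ga\mid(\om\to\ga)\in E\}.
\]
In particular $\Sigma\subset\QQ_{\ge0}\Delta$, so any two elements of
$\Delta\cap\Sigma$ are neighbors.

Rule (M1) now follows from Lemma~\ref{lem:parity}, and (M3) from
\eqref{eq:acute}. For (M2) let $\om\in\Omega$ be joined to
$\delta\in\Delta$ by a simple edge. Then $\delta\notin\Sigma$ by
Lemma~\ref{lem:parity}, so $\om'\to\delta$ for some $\om'\in\Omega$.
Suppose that $\om\to\delta$ is not in $E$. Then $\om'$ is orthogonal to
$\om$, and the only spherical roots in the span of $\om,\delta,\om'$ are
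$\om$, $\om'$ and $s_{\om'}\delta$. They span a simplicial face. So
$s_{\om'}\delta$ is a neighbor of $\om$ at angle $2\pi/3$, contrary to
Lemma~\ref{lem:parity}.

Finally, the marking is unique. Each element of $\Sigma\setminus\Delta$
determines an edge, and the tail is that end of it which lies in $\Sigma$.
\end{proof}

\section{Construction of the varieties}\label{sec:existence}

We shall use the following remark. Suppose that $G$ is semisimple, that
$\dim H=\dim U$, and that $BH_\al$ is dense in $P_\al$ for all $\al\in S$.
Then the closure of $BH$ is stable under all $P_\al$, so $BH$ is open in
$G$. Thus $H\cap B$ is finite, $\Xi_\QQ(G/H)=\QQ S$, and every $H_\al$ is
one-dimensional. We call such a subgroup \emph{minimal}. If $\om\in S$ has
type (N), then $\psi_\om$ is the restriction of $\epsilon$ to $H\cap B$.

First let $G$ be simply connected with $S=\Omega\sqcup\Gamma$. We assume
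that $\Omega$ consists of pairwise orthogonal roots and contains no short
root of a factor $\mathsf G_2$, and that for each $\om\in\Omega$ some
$\pair\om{\ga^\vee}$, $\ga\in\Gamma$, is odd. In a simply laced factor all
roots count as long. For a set of roots $\Pi$ and $\ga\in\Gamma$ put
\[
\Pi_\ga=\{\pi\in\Pi\mid(\pi,\ga)<0\},\qquad
m_\ga=-\sum_{\pi\in\Pi_\ga}\pair\ga{\pi^\vee}.
\]
The following construction is in the spirit of Kostant's cascade.

\begin{lemma}\label{lem:cascade}
There is a set $\Pi\supseteq\Omega$ of pairwise orthogonal positive roots
such that each $\ga\in\Gamma$ is of one of two kinds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $m_\ga\le2$, and $\ga$ is not in the support of any element of
$\Pi$.
\item $m_\ga=3$, the root $\ga$ is long, and $\{\ga\}\cup\Pi_\ga$ is a
base of a system of type $\mathsf D_4$ or $\mathsf B_3$. Its highest root
$\pi_\ga=2\ga-\sum_{\pi\in\Pi_\ga}\pair\ga{\pi^\vee}\pi$ belongs to $\Pi$,
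and $\ga$ is orthogonal to $\Pi\setminus(\Pi_\ga\cup\{\pi_\ga\})$.
\end{enumerate}
Moreover, $\Pi\setminus\Omega$ consists of the long roots $\pi_\ga$.
\end{lemma}

\begin{proof}
Start with $\Pi=\Omega$. Let $\ga\in\Gamma$ not occur in the support of
any element of $\Pi$. Then $\{\ga\}\cup\Pi_\ga$ is a base of a root system
whose diagram is a star with center $\ga$. Hence $m_\ga\le3$. By the
assumption on $\mathsf G_2$, equality holds only in types $\mathsf D_4$
and $\mathsf B_3$, with $\pair\pi{\ga^\vee}=-1$ for all $\pi\in\Pi_\ga$.
Then $\ga$ is long: either $\Pi_\ga$ contains a long root, or it consists
of three simple roots and the factor is simply laced.

In this case adjoin $\pi_\ga$ to $\Pi$. It is long and orthogonal to the
previous elements. Now $\ga$ lies in the span of $\Pi$, so it is
orthogonal to all roots adjoined later. Repeat this as long as possible.
\end{proof}

Two orthogonal roots are strongly orthogonal if both are simple or one is
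long. So the subgroups $\SL(2)_\pi$, $\pi\in\Pi$, commute with each other,
and $\SL(2)_\pi$ commutes with $\SL(2)_\ga$ if $\ga\in\Gamma$ is
orthogonal to $\pi$. Let $V(\chi)$ be the Weyl module of highest weight
$\chi$, and let $\varpi_\al$ be the fundamental weights.

\begin{proposition}\label{prop:reduction}
There is a minimal subgroup $H\subset G$ with the following properties.
\begin{enumerate}
\item The roots in $\Omega$ have type \textup{(N)}, and those in $\Gamma$
have type \textup{(U)}.
\item For $\om\in\Omega$ and $\ga\in\Gamma$, the character $\psi_\om$
ramifies at $\ga$ if and only if $\pair\om{\ga^\vee}$ is odd.
\item Let $\chi=2\varpi_\om$ with $\om\in\Omega$, or $\chi=\varpi_\ga$
with $\ga$ of kind \textup{(I)}. Then $V(\chi)$ has an $H$-invariant
linear form which is non-zero on the highest weight vector.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cO$ be a sufficiently large finite extension of the ring of Witt
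vectors of $k$, taken to be a discrete valuation ring, and let $F$ be its
field of fractions. We regard $G$ as a Chevalley group over $\cO$. Let
$\iota$ be the antiautomorphism which fixes $T$ and exchanges $u_\al(a)$
with $u_{-\al}(a)$. Choose $t\in T(F)$ with
\[
\om(t)=-4\quad(\om\in\Omega),\qquad\ga(t)=-\tfrac14\quad(\ga\in\Gamma).
\]
Then $\theta(g)=t^{-1}\iota(g)^{-1}t$ is an involution of $G_F$ which
inverts $T$. So its fixed group has dimension $\dim U$. In $\SL(2)_\al$ it
fixes the matrices
\begin{equation}\label{eq:rot}
\begin{pmatrix}x&cy\\y&x\end{pmatrix},\qquad x^2-cy^2=1,\qquad
c=-\al(t)^{-1}.
\end{equation}
Put
\[
u=\prod_{\pi\in\Pi}u_\pi(\tfrac12),\qquad\bH=uG_F^\theta u^{-1}.
\]
Let $H$ be the reduced special fiber of the closure of $\bH$ in $G_\cO$.
By flatness, $\dim H=\dim U$.

\smallskip\noindent\emph{1.~step: the roots $\om\in\Omega$.}
Here $c=\frac14$. Conjugation by $u$ turns \eqref{eq:rot} into
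$\left(\begin{smallmatrix}a&0\\a-a^{-1}&a^{-1}\end{smallmatrix}\right)$
with $a=x+y/2$. So $H_\om$ contains a torus which moves the base point of
$\mathbf P^1$.

\smallskip\noindent\emph{2.~step: the roots $\ga\in\Gamma$.}
Here $c=4$. With $x=1+2z$ the equation in \eqref{eq:rot} becomes
$z^2+z=y^2$. With $r=y/x$ the matrix is
$g=u_{-\ga}(r)\ga^\vee(x)u_\ga(4r)$. We claim that $ugu^{-1}$ is defined
over $\cO[y,z,x^{-1}]$. Let us call such elements integral. The factor
\[
m=u\ga^\vee(x)u^{-1}=\ga^\vee(x)\prod_{\pi\in\Pi}
u_\pi\bigl(\tfrac12(x^{-\pair\pi{\ga^\vee}}-1)\bigr)
\]
is integral. For $\pi\in\Pi_\ga$ the difference $\pi-\ga$ is not a root,
since $\pi$ is simple or long. So $U_\pi$ commutes with $U_{-\ga}$. By the
commutator formula,
\[
u\,u_\ga(4r)\,u^{-1}=\prod_\rho u_\rho\bigl(n_\rho(4r)^j2^{-\sum i_\pi}\bigr),
\qquad n_\rho\in\ZZ,
\]
where $\rho=j\ga+\sum i_\pi\pi$, $j\ge1$, runs in any fixed order through
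the positive roots of the system with base $\{\ga\}\cup\Pi_\ga$. Since
$s_\pi\rho$ is again positive, we have $i_\pi\le-j\pair\ga{\pi^\vee}$, and
thus $\sum i_\pi\le jm_\ga$. This proves the claim for kind (I).

For kind (II), the only root with $j\ge2$ is $\pi_\ga$, and its factor is
integral. Among the roots with $j=1$ only $\delta=\pi_\ga-\ga$ has
$\sum i_\pi=3$, and $n_\delta=\pm1$. We put its factor
$u_\delta(\pm r/2)$ first. Moreover, the presence of $\pi_\ga$ in $u$
gives $u\,u_{-\ga}(r)\,u^{-1}=u_{-\ga}(r)u_\delta(\pm r/2)$. The groups
$U_\pi$ occurring in $m$ commute with $U_\delta$, and
$\pair\delta{\ga^\vee}=-1$. Hence
\[
ugu^{-1}=u_{-\ga}(r)\,u_\delta\Bigl(\frac{r(\pm x\pm1)}{2x}\Bigr)\,m\,b
\]
with $b$ integral. As $x=1+2z$, the claim follows.

Reduction gives a morphism $h$ from the curve
$\{z^2+z=y^2\}\cong\mathbf A^1$ to $H_\ga$ with $h(0,0)=1$. Since $u$ lies
in the unipotent radical of $P_\ga$, the image of $h(y,z)$ in $\PGL(2)$ is
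$u_{-\ga}(y)$. Together with the first step, this shows that $H$ is
minimal and that $\ga$ has type (U). The morphism $h$ is finite, so its
image is $H_\ga^0$. Thus $H_\ga^0\cap B$ consists of $1$ and
\[
h(0,1)=\prod_{\pi\in\Pi,\ \pair\pi{\ga^\vee}\text{ odd}}u_\pi(1).
\]
The image of this element in the group $\PGL(2)$ attached to
$\om\in\Omega$ is a non-trivial unipotent if $\pair\om{\ga^\vee}$ is odd,
and is trivial otherwise. The first alternative occurs for some $\ga$.
Since $H_\om$ is one-dimensional and contains a torus acting
non-trivially, $\om$ has type (N). This proves \textit{a)} and
\textit{b)}.

\smallskip\noindent\emph{3.~step: the linear forms.}
Let $\varpi$ be a fundamental weight. Let $v$ be a highest weight vector
generating $V(\varpi)_\cO$, and let $(\,,\,)_0$ be the integral
contravariant form with $(v,v)_0=1$. The symmetric form
\[
f(v_1,v_2)=\varpi(t)^{-1}(v_1,nv_2)_0,\qquad n=\iota(u)^{-1}tu^{-1},
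\]
is $\bH$-invariant, and $f(v,v)=1$. It restricts to a non-zero invariant
linear form on $V(2\varpi)_F\subseteq V(\varpi)_F^{\otimes2}$. A suitable
multiple reduces to a non-zero $H$-invariant form on $V(2\varpi)$. This
form does not vanish on the highest weight vector, because $HB$ is dense
in $G$.

Now let $\varpi=\varpi_\ga$ with $\ga$ of kind (I). We show that $f$ is
integral. By induction along the construction of $\Pi$, we have
$\pi(t)=\pm4$ for all $\pi\in\Pi$. Write
$t=t'\prod_\pi\pi^\vee(a_\pi)$ with $a_\pi^2=\pi(t)$. Then $t'$
centralizes all $\SL(2)_\pi$, and $n=t'\prod_\pi n_\pi$ with
\[
n_\pi=\begin{pmatrix}a_\pi&-a_\pi/2\\-a_\pi/2&a_\pi/4+1/a_\pi\end{pmatrix}
\in\SL(2,\cO)_\pi .
\]
We have $\om(t')=1$ for $\om\in\Omega$. For $\ga'\in\Gamma$ the $2$-adic
valuation of $\ga'(t')$ is $-2-\sum_{\pi\in\Pi}\pair{\ga'}{\pi^\vee}$. It
equals $m_{\ga'}-2\le0$ for kind (I), and $0$ for kind (II). So
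$\varpi(t')^{-1}t'$ preserves $V(\varpi)_\cO$. Finally
$\varpi(t')=\varpi(t)$, because $\ga$ is not in the support of any $\pi$.
Hence $f$ is integral. Over $k$, the function $v_1\mapsto f(v_1,v_1)$ is
the square of a linear form, and this form has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We may assume that $G$ is simple of rank at least $2$; for $\SL(2)$ take
$H=T$. Let $\Omega$ and $\Gamma$ be the tails and heads of $E$, and put
$S_0=\Omega\cup\Gamma$ and $S_1=S\setminus S_0$.

In characteristic $2$ the special isogenies are bijective homomorphisms
which exchange long and short roots. So we are free to reverse a double
edge. Suppose that one of its ends is a tail $\om$. We make $\om$ long if
the edge is unmarked and its other end is a head. Otherwise we make $\om$
short. For $\om\in\Omega$, $\ga\in\Gamma$ and $\be\in S_1$ the rules
(M1)--(M3) then give
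\begin{equation}\label{eq:odd}
(\om\to\ga)\in E\iff\pair\om{\ga^\vee}\text{ is odd},\qquad
\pair\be{\om^\vee}\in\{0,-2\}.
\end{equation}

Let $Q=LQ_u$ be the parabolic which contains the opposite Borel subgroup
and has simple roots $S_0$. Let $H_0\subseteq(L,L)$ be the subgroup given
by Proposition~\ref{prop:reduction}. A root $\ga$ of kind (II) is not
adjacent to any $\be\in S_1$. Otherwise $\{\be,\ga\}\cup\Pi_\ga$ would be
a base of a root system with at least four bonds at $\ga$.

For $\be\in S_1$ let $V_\be$ be the quotient of $Q_u$ formed by the
$U_{-\rho}$ with $\rho\in\be+\ZZ S_0$. It is an $L$-module of highest
weight $-\be$, and it is the Weyl module. Indeed, in characteristic $0$ it
is irreducible, and roots of equal length occurring in it are conjugate
under the Weyl group of $L$ \cite{ABS}. If two lengths occur, then $\be$
is long, and a short root is reached from a long one with structure
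constant $\pm1$. So the highest weight vector generates $V_\be$ over
$\ZZ$.

On $(L,L)$, the weight $-\be$ is a sum of weights $\chi$ as in
Proposition~\ref{prop:reduction}\,\textit{c)}, by \eqref{eq:odd} and the
remark on kind (II). Map $V_\be$ to the corresponding tensor product of
Weyl modules. We obtain an $H_0$-invariant linear form $\ell_\be$ on
$V_\be$ which is non-zero on $U_{-\be}$.

Let $Z_L$ be the connected center of $L$. The group $H_0Z_LQ_u$ acts on
$k^{S_1}$ as follows: $Q_u$ acts by the translations $(\ell_\be)$, the
torus $Z_L$ by the characters $-\be$, and $H_0$ trivially. Let $H$ be the
stabilizer of $(1,\dots,1)$. Then $\dim H=\dim U$ and $H_0\subseteq H$.
For $\be\in S_1$, the group $H\cap Z_LU_{-\be}$ contains a torus which
moves the base point of $B\backslash P_\be$. So $H$ is minimal. Each
$\be\in S_1$ has type (T), because $H\subseteq Q$. For $\al\in S_0$ the
groups $H_\al$ and $H_0\cap P_\al$ have the same identity component. So
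parts \textit{a)} and \textit{b)} of Proposition~\ref{prop:reduction} hold
for $H$ as well.

It remains to compute $\Sigma=\Sigma(G/H)$. The types show that
$\Sigma\cap S=S\setminus\Gamma$. Let $(\om\to\ga)\in E$ and
$\tau=s_\om\ga$. By \eqref{eq:odd}, $\psi_\om$ ramifies at $\ga$, so that
\[
s_\tau e=s_\om s_\ga s_\om e=s_\om s_\ga e_{\psi_\om}=s_\om e_{\psi_\om}=e .
\]
By Lemma~\ref{lem:covers}\,\textit{b)}, $\tau$ is positive on all
admissible chambers, that is, $\tau\in\QQ_{\ge0}\Sigma$. Since
$\ga\notin\Sigma$, some spherical root has support $\{\om,\ga\}$. By (T2)
it equals $\tau$, or else the edge is double and it equals $s_\ga\om$. The
second case is excluded by Lemma~\ref{lem:unramified}. So $\tau\in\Sigma$.

Consequently the base $\Delta$ of Theorem~\ref{thm:structure} contains
$S$, hence equals $S$, and the marking of $G/H$ contains $E$. Conversely,
let $\om\to\ga$ belong to the marking of $G/H$. By Lemma~\ref{lem:acute},
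$\om$ has type (N), $\ga$ has type (U), and $\psi_\om$ ramifies at $\ga$.
So $\om\in\Omega$ and $\ga\in\Gamma$, and $(\om\to\ga)\in E$ by
Proposition~\ref{prop:reduction}\,\textit{b)} and \eqref{eq:odd}.
\end{proof}

\end{document}
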